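\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Stab}{\operatorname{Stab}}

\title{Non-backtracking paths and the spectral noise\\ of a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheliotis and Vir\'ag showed that a weak random environment on transitive
$d$-regular graphs of growing girth produces a Gaussian noise in the
spectrum, which is local when $d=2$. We give a short, elementary proof. A
matrix factorization shows that Chebyshev polynomials diagonalize the
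covariance exactly, already on a finite graph. The limiting kernel is then a
difference of two Poisson kernels of radius $1/(d-1)$.
\end{abstract}

\section{Introduction}

A small random change in the transition probabilities of a random walk moves
its eigenvalues. Cheliotis and Vir\'ag \cite{CV} studied this motion on
regular graphs of large girth. They proved that it is asymptotically Gaussian,
and found a covariance kernel that has a density for degree $d\ge3$ but lives
on the diagonal for $d=2$. This note gives a simpler proof of their theorem.
The model is theirs.

\bigskip

{\bf Assumptions.} $G$ is a vertex-transitive graph with $N<\infty$ vertices
and degree $d\ge2$, and $M$ is the transition matrix of its simple random
walk. The environment is $M+\eps B$, where $B$ is a real random matrix with
independent rows. For adjacent $u,v$ the entry $B_{uv}$ has mean $0$ and
variance $1$, and for all $u,v$,
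\begin{equation}\label{assume}
|B_{uv}|\le c\,M_{uv},\qquad \sum_{\gamma\in\Stab(u)}B_{u,\gamma v}=0 .
\end{equation}
Here $\Stab(u)$ is the group of automorphisms that fix $u$. Along a sequence
of graphs the constant $c$ stays fixed.

\bigskip

Let $\X$ be the space of functions analytic near the closed unit disk, and call
$f\in\X$ real if its Taylor coefficients at $0$ are real. The noise is the
linear functional
\[
T_G(f)=\lim_{\eps\to0}\frac{\Tr f(M+\eps B)-\Tr f(M)}{\eps^2\sqrt N}.
\]
Its version for the squared eigenvalues is $\tilde T_G(f)=T_G(f(x^2))$. Put
\[
q=d-1,\qquad \rho=4q/d^2,\qquad \kappa(x)=2d\sqrt{x(\rho-x)} .
\]
For transitive graphs, local convergence to the $d$-regular tree $\mathbb T_d$
means that the degree is eventually $d$ and the girth tends to infinity.

\begin{theorem}[{\cite[Theorem 3]{CV}}]\label{main}
Let $G_n\to\mathbb T_d$. The variables $\tilde T_{G_n}(f)$, for real $f\in\X$,
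converge jointly in distribution to a centered Gaussian family with covariance
$Q(f,g)$. For $d=2$,
\[
Q(f,g)=\frac{32}{\pi}\int_0^1f'(x)g'(x)\sqrt{x(1-x)}\,dx .
\]
For $d>2$ we have
$Q(f,g)=\int_0^\rho\int_0^\rho f'(x)g'(y)\beta_d(x,y)\,dx\,dy$, where
\begin{align*}
\beta_d(x,y)&=\frac{2d^4}{\pi^2}\,
\frac{(d-2)\,\kappa(x)\kappa(y)}{16(2d-3)(x-y)^2+(d-2)^2A(d,x,y)},\\
A(d,x,y)&=\rho\,\kappa\big(\tfrac{x+y}2\big)^2+4(d+3)(x-y)^2+\rho^2(d-2)^2 .
\end{align*}
\end{theorem}

Behind these formulas is an exact identity. Let $P_r$ be the Chebyshev
polynomial of degree $r$ for the interval $[0,\rho]$, so that
\begin{equation}\label{cheb}
P_r(x)=\cos r\theta\qquad\text{when}\qquad x=\rho\cos^2(\theta/2),\quad
0\le\theta\le\pi .
\end{equation}
If distinct vertices $u,v$ are joined by a unique geodesic, write $B^*_{uv}$
for the entry of $B$ on its first step out of $u$.

\begin{theorem}[Diagonalization]\label{diag}
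Let $r,s\ge1$, and let the girth of $G$ exceed $2\max(r,s)$. Then
\begin{gather}
\tilde T_G(P_r)=\frac{r\,d^2}{q^r\sqrt N}
\sum_{\{u,v\}:\ \dist(u,v)=r}B^*_{uv}B^*_{vu},\label{exact}\\
\E\big[\tilde T_G(P_r)\tilde T_G(P_s)\big]
=\frac{d^5r^2}{2q^{r+1}}\,\delta_{rs}.\label{modes}
\end{gather}
\end{theorem}

Thus the $r$th mode of the noise sees only the pairs of vertices at distance
$r$. There are about $q^r$ such pairs per vertex, each with amplitude $q^{-r}$,
which leaves a factor $q^{-r}$ in the variance. The kernel is therefore a
multiple of $\sum_r q^{-r}\sin r\theta\sin r\phi$. This series is smooth for
$q>1$, and for $q=1$ it is the expansion of a delta function. That is the
localization at $d=2$.

The plan is as follows. Section \ref{s.second} writes $T_G(f)$ as a sum over
pairs of vertices. Section \ref{s.cum} derives one bound on cumulants, valid
for all real $f\in\X$, which gives both normality and the continuity of the
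covariance. Theorem \ref{diag} is proved in Section \ref{s.diag} and Theorem
\ref{main} in Section \ref{s.tree}. Beyond linear algebra and calculus we use
only the basic properties of cumulants and the method of moments.

The original proof is the only earlier one we know of. It obtains normality
from a theorem of Chen and Shao based on Stein's method, followed by an
approximation in Wasserstein distance. It finds the kernel from the Green
function of the tree by inverting a Stieltjes transform in two variables, and
reaches $d=2$ by letting $d\downarrow2$. None of these steps is needed here.
From \cite{CV} we keep the expansion and the entrywise bound of Section
\ref{s.second}, which we prove again, and the weights $B^*_{uv}$.

Our other tools also have a history. The link between Chebyshev polynomials
and non-backtracking paths goes back at least to McKay \cite{McKay}; see Sodin
\cite{Sodin} for an account. The logarithm of the determinant in Section
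\ref{s.diag} is familiar from the Ihara zeta function \cite{ST}. Chebyshev
polynomials diagonalize the fluctuations of invariant ensembles
\cite{Johansson}, and non-backtracking paths explain their role for random
regular graphs \cite{DJPP} and Wigner matrices \cite{Kargin}. Our variation is
to weight a path by its first step alone. The cumulant bound is a weighted form
of Janson's argument for dependency graphs \cite{Janson}.

\section{The second-order term}\label{s.second}

We begin by identifying $T_G(f)$. By \eqref{assume}, row $u$ of $B$ sums to
zero on each orbit of $\Stab(u)$. The functions $v\mapsto1$ and
$v\mapsto(M^k)_{vu}$ are constant on these orbits, so
\begin{equation}\label{zero}
\sum_vB_{uv}=0,\qquad (BM^k)_{uu}=0\quad(k\ge0).
\end{equation}
For $f=\sum a_kx^k\in\X$ set $\|f\|=\sum k^2|a_k|$, which is finite. For a pair
$e=\{u,v\}$ of distinct vertices, adjacent or not, define
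\[
X_e=X_e(f)=\sum_{k\ge2}k\,a_k\sum_{i+j=k-2}(BM^i)_{uv}(BM^j)_{vu}.
\]
This is symmetric in $u,v$. It is a bilinear function of rows $u$ and $v$ of
$B$, and so it has mean zero.

\begin{proposition}\label{pairs}
For $f\in\X$ the limit $T_G(f)$ exists, and
\[
T_G(f)=\frac1{\sqrt N}\sum_eX_e,\qquad
\max_u\sum_{e\ni u}\|X_e\|_\infty\le c^2\|f\| .
\]
\end{proposition}

\begin{proof}
The absolute row sums of $M+\eps B$ are at most $1+c|\eps|$. Hence
$\sum a_k\Tr(M+\eps B)^k$ converges uniformly for small complex $\eps$, and its
Taylor coefficients in $\eps$ can be computed term by term. From
$\partial_\eps\Tr(M+\eps B)^k=k\Tr B(M+\eps B)^{k-1}$ we get
\[
\Tr(M+\eps B)^k=\Tr M^k+\eps k\Tr BM^{k-1}
+\frac{\eps^2k}2\sum_{i+j=k-2}\Tr BM^iBM^j+O(\eps^3).
\]
By \eqref{zero} the linear term vanishes, and so do the terms with $u=v$ in
$\Tr BM^iBM^j=\sum_{u,v}(BM^i)_{uv}(BM^j)_{vu}$. This gives the formula.
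Finally, $|(BM^i)_{uv}|\le c\,(M^{i+1})_{uv}$, so
\[
\sum_{e\ni u}\|X_e\|_\infty
\le c^2\sum_{k\ge2}k(k-1)|a_k|\,(M^k)_{uu}\le c^2\|f\| .\qedhere
\]
\end{proof}

\section{A bound on cumulants}\label{s.cum}

Recall that the joint cumulant $\cum(Y_1,\dots,Y_m)$ of bounded random
variables is symmetric and multilinear. It vanishes if the variables split into
two nonempty independent groups, and its expression in moments bounds it by
$\prod\|Y_i\|_\infty$ times a constant depending on $m$. The $m$th cumulant of
$Y$ is $\cum_m(Y)=\cum(Y,\dots,Y)$.

\begin{lemma}\label{cumulants}
For real $f\in\X$ and $m\ge2$,
\[
|\cum_m(T_G(f))|\le C_m\,N^{1-m/2}\,(c^2\|f\|)^m,
\]
where $C_m$ depends only on $m$.
\end{lemma}

\begin{proof}
Put $K=c^2\|f\|$. By Proposition \ref{pairs},
\[
\cum_m(T_G(f))=N^{-m/2}\sum_{e_1,\dots,e_m}\cum(X_{e_1},\dots,X_{e_m}).
\]
Since the rows of $B$ are independent, a term vanishes unless the pairs
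$e_1,\dots,e_m$, viewed as edges, form a connected graph. In that case they can
be reordered so that each pair after the first meets an earlier one. Now sum
$\prod_l\|X_{e_l}\|_\infty$ over the tuples ordered in this way. The first pair
contributes a factor of at most $NK$. Each later pair must contain one of at
most $2m$ vertices already used, so it contributes at most $2mK$. Allowing for
the $m!$ orders, the total is at most $m!\,(2m)^{m-1}NK^m$.
\end{proof}

\section{Diagonalizing the covariance}\label{s.diag}

We now count paths. A path $(u_0,\dots,u_r)$ is non-backtracking if
$u_{i+1}\ne u_{i-1}$ for $0<i<r$. Give it the weight $B_{u_0u_1}$. For $r\ge1$,
let $(B_r)_{uv}$ be the total weight of the non-backtracking paths of length
$r$ from $u$ to $v$. Thus $B_1=B$. Put $B_0=0$ and
$S(z)=\sum_{r\ge1}z^rB_r$, which converges for small $z$.

\begin{lemma}\label{factor}
For small $z$,
\[
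(1+qz^2)I-dz(M+\eps B)=\big(I-\eps d\,S(z)\big)\big((1+qz^2)I-dzM\big).
\]
\end{lemma}

\begin{proof}
The matrix $dM$ is the adjacency matrix of $G$. We claim that
\[
B_r\,(dM)=B_{r+1}+qB_{r-1}\qquad(r\ge1).
\]
Indeed, add one step to a non-backtracking path of length $r$. The steps that
do not backtrack give $B_{r+1}$. For $r\ge2$, a backward step leaves a
non-backtracking path of length $r-1$ with the same weight, and each such path
arises $q$ times. For $r=1$, the backward steps give the diagonal matrix of row
sums of $B$, which is zero by \eqref{zero}. The recursion says that
$S(z)\big((1+qz^2)I-dzM\big)=zB$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diag}]
For $x=\sqrt\rho\cos(\theta/2)$ we have
\[
1+qz^2-dzx=(1-\sqrt q\,ze^{i\theta/2})(1-\sqrt q\,ze^{-i\theta/2}).
\]
So the coefficient of $z^{2r}$ in $-\log(1+qz^2-dzx)$ is
$\frac{q^r}{r}\cos r\theta=\frac{q^r}rP_r(x^2)$. This coefficient is a
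polynomial in $x$, so the expression $\frac{q^r}rP_r(x^2)$ is valid for all
complex $x$. Apply $-\log\det$ to Lemma \ref{factor} and extract the
coefficient of $z^{2r}$:
\[
\frac{q^r}{r}\Big(\Tr P_r\big((M+\eps B)^2\big)-\Tr P_r(M^2)\Big)
=[z^{2r}]\sum_{m\ge1}\frac{(\eps d)^m}{m}\Tr S(z)^m .
\]
The coefficients of $\eps^2$ give
\begin{equation}\label{traces}
\frac{q^r}{r}\sqrt N\,\tilde T_G(P_r)=\frac{d^2}2\sum_{i+j=2r}\Tr B_iB_j .
\end{equation}

Two non-backtracking paths with the same ends and total length at most $2r$
have no cycle in their union, by the girth assumption. They lie in a tree, and
so they coincide. It follows that only $i=j=r$ contributes to \eqref{traces},
and that every non-backtracking path of length $r$ is the unique geodesic
between its ends. Hence
\[
\sum_{i+j=2r}\Tr B_iB_j=2\sum_{\{u,v\}:\ \dist(u,v)=r}B^*_{uv}B^*_{vu},
\]
which proves \eqref{exact}.

The products $B^*_{uv}B^*_{vu}$ are orthonormal. Each has second moment $1$,
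because its factors lie in different rows. Given two different pairs, some
vertex belongs to only one of them, and averaging over its row gives zero.
There are $Ndq^{r-1}/2$ pairs at distance $r$, so \eqref{modes} follows.
\end{proof}

\section{The tree limit}\label{s.tree}

It remains to recognize \eqref{modes} as the form $Q$ of Theorem \ref{main},
and to pass from polynomials to $\X$.

\begin{lemma}\label{kernel}
For $r,s\ge1$ we have $Q(P_r,P_s)=\dfrac{d^5r^2}{2q^{r+1}}\,\delta_{rs}$.
\end{lemma}

\begin{proof}
Substitute $x=\rho\cos^2(\theta/2)$ and $y=\rho\cos^2(\phi/2)$. Then
\[
\kappa(x)=d\rho\sin\theta,\qquad |dx|=\tfrac\rho2\sin\theta\,d\theta,\qquad
P_r'(x)\,|dx|=r\sin r\theta\,d\theta .
\]
For $d=2$ this gives
$Q(P_r,P_s)=\frac{32}\pi rs\int_0^\pi\sin r\theta\sin s\theta\,d\theta
=16r^2\delta_{rs}$, as claimed.

Let $d>2$, and put $\sigma_\pm=\sin^2\frac{\theta\pm\phi}2$ and
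\[
D_\pm=(d-2)^2+4q\sigma_\pm=1+q^2-2q\cos(\theta\pm\phi).
\]
The sum-to-product formulas give $(x-y)^2=\rho^2\sigma_+\sigma_-$ and
$(x+y-\rho)^2=\rho^2(1-\sigma_+)(1-\sigma_-)$. Therefore
\[
\rho\,\kappa\big(\tfrac{x+y}2\big)^2=4q\big(\rho^2-(x+y-\rho)^2\big)
=4q\rho^2(\sigma_++\sigma_--\sigma_+\sigma_-).
\]
Since $16(2d-3)+4(d+3)(d-2)^2=4qd^2$ and $d^2-(d-2)^2=4q$, the denominator
$16(2d-3)(x-y)^2+(d-2)^2A(d,x,y)$ equals
\[
\rho^2\big[4qd^2\sigma_+\sigma_-
+4q(d-2)^2(\sigma_++\sigma_--\sigma_+\sigma_-)+(d-2)^4\big]=\rho^2D_+D_- .
\]
Now use $d(d-2)=q^2-1$, $D_+-D_-=4q\sin\theta\sin\phi$, and the Poisson kernel
$(q^2-1)/D_\pm=1+2\sum_{k\ge1}q^{-k}\cos k(\theta\pm\phi)$. We obtain
\begin{equation}\label{sine}
\beta_d(x,y)=\frac{d^5}{2\pi^2q}\Big(\frac{q^2-1}{D_-}-\frac{q^2-1}{D_+}\Big)
=\frac{2d^5}{\pi^2q}\sum_{k\ge1}q^{-k}\sin k\theta\sin k\phi .
\end{equation}
The series converges uniformly. Integrating it against
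$rs\sin r\theta\sin s\phi$ over $[0,\pi]^2$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For real $f,g\in\X$ let $Q_n(f,g)=\E[\tilde T_{G_n}(f)\tilde T_{G_n}(g)]$. There
is a constant $C$, independent of $n$, such that
\[
|Q_n(f,g)|+|Q(f,g)|\le C\,\|f\|\,\|g\| .
\]
For $Q_n$ this follows from Lemma \ref{cumulants} with $m=2$, the identity
$\|f(x^2)\|=4\|f\|$, and Cauchy--Schwarz. For $Q$ it holds because
$|f'|\le\|f\|$ on $[0,1]$ and, for $d>2$, the kernel \eqref{sine} is bounded.

Both forms vanish when one argument is constant. By Theorem \ref{diag} and
Lemma \ref{kernel}, they therefore agree on polynomials of degree at most $R$
once the girth exceeds $2R$. Taking the Taylor polynomials $f_R,g_R$ of degree
$R$, we get
\[
\limsup_{n\to\infty}|Q_n(f,g)-Q(f,g)|
\le C\big(\|f-f_R\|\,\|g\|+\|f\|\,\|g-g_R\|\big).
\]
The right side tends to $0$ as $R\to\infty$, so $Q_n(f,g)\to Q(f,g)$.

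Thus $\tilde T_{G_n}(f)$ has mean zero and its variance tends to $Q(f,f)$. Its
higher cumulants tend to zero by Lemma \ref{cumulants}, since $|G_n|\to\infty$.
By the method of moments it converges in distribution to a centered normal
variable of variance $Q(f,f)$. As $\tilde T_{G_n}$ is linear, the
Cram\'er--Wold device gives the joint convergence, with covariance $Q$.
\end{proof}

\begin{remark}[Other limit graphs]
Sections \ref{s.second} and \ref{s.cum} make no use of the girth, and they also
give Theorems 1 and 2 of \cite{CV}. The $X_e$ of different pairs are
uncorrelated, as in Section \ref{s.diag}, so
\[
\E[T_G(f)T_G(g)]=\frac1N\sum_o\ \frac12\sum_{v\ne o}
\E\big[X_{\{o,v\}}(f)\,X_{\{o,v\}}(g)\big].
\]
The term indexed by $o$ is the form called $H_G(f,g)$ in \cite{CV}, with root
$o$. For polynomials $f,g$ it depends only on a bounded ball around $o$ and on
the covariances within the rows of $B$ in that ball. Suppose, as is implicit in
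\cite{CV}, that $H_G$ does not depend on the root and that these covariances
converge along with the graphs $G_n\to G$. If $G$ is infinite, the last proof
then shows that $T_{G_n}$ is asymptotically Gaussian with covariance $H_G$.
Theorem \ref{main} needs no such hypothesis on the rows.
\end{remark}

\end{document}
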